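# Gradient estimates for nonuniformly elliptic oblique derivative problems with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberman proved gradient bounds for oblique derivative problems modelled on the false mean curvature equation. He assumed a $C^3$ boundary, differentiable data, and smallness or sign conditions on their derivatives. We remove the smallness and sign conditions on the lower order term and on the boundary operator. When the ellipticity ratio grows polynomially, we need only a $C^{1,\alpha}$ boundary and Hölder continuous coefficients, and no regularity at all of the lower order term. Two examples show that our basic structure condition cannot be weakened by any power of the gradient.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^1$ domain with inner unit normal $\gamma$. We consider

$$
\operatorname{tr}\big(A(x,u,Du)D^2u\big)+a(x,u,Du)=0\ \text{ in }\Omega,\qquad b(x,u,Du)=0\ \text{ on }\partial\Omega, \tag{1}
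$$

where $A$ is symmetric and nonnegative, with positive trace. Put

$$
\mathcal E=Ap\cdot p,\qquad \sigma=(A/\operatorname{tr}A)^{1/2},\qquad f=a/\operatorname{tr}A .
$$

We use the Frobenius norm for matrices, so $|\sigma|=1$. The model is the false mean curvature operator $A=\mathrm{Id}+p\otimes p$.

### Known results

For uniformly elliptic equations, gradient bounds are due to Lieberman and Trudinger [LT]. For linear oblique conditions with Hölder data, $C^{1,\alpha}$ estimates are known [LZ], also when the operator is multiplied by a degenerate scalar factor [BKK]. These results require a bounded ratio of eigenvalues.

For the nonuniformly elliptic class studied here, the reference result is Lieberman's [L18, Theorem 5.1], which builds on [L87] and on Serrin's interior theory [S]. That theorem involves a weight $\tilde\mu_*$, equal to $K/|p|$ in all of his examples. With this weight he assumes (H1) below. His conditions on $x$- and $z$-derivatives concern a combination $\delta_2$ of them, and in his examples he verifies them by bounding the derivatives separately. In that form, his theorem requires $\partial\Omega\in C^3$, a gradient bound away from $\partial\Omega$, and, as $|p|\to\infty$,

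$$
\begin{gathered}
|p||\sigma_p|=O(1),\qquad |p\cdot\sigma_p|+|\sigma_z|+|\sigma_x|/|p|=o(1),\\
|f_p|=O(|p|),\qquad |f_x|=o(|p|^3),\qquad f_z\le o(|p|^2),\\
\max\{p\cdot b_p,\ \delta_2b,\ |b_x|/|p|\}\le o(|p|)\,b_p\cdot\gamma\quad\text{on }\{b=0\}.
\end{gathered}\tag{2}
$$

Section 6 translates his notation into ours. The later paper [L20] treats by the maximum principle a class that also contains the capillary equation. I know it only from its abstract, so the detailed comparison is with [L18].

Barles and Da Lio [BD] proved Hölder estimates for viscosity solutions in $C^2$ domains. For nonlinear boundary conditions they require uniform ellipticity. For linear oblique conditions they require ellipticity in a direction that depends on the oblique field, and they state that they could not remove this dependence. For the model operator, their condition holds only when the field is normal.

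### New results

Fix a compact interval $I$, a constant $K\ge2$, and a nondecreasing function $\varpi$ with $\varpi(0+)=0$. A *solution* is a function $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ with values in $I$ that satisfies (1) wherever $|Du|\ge K$. Unless stated otherwise, hypotheses are imposed for $z,w\in I$ and $|p|,|q|\ge K$.

**(H1)** $\quad |p|^2\operatorname{tr}A+|a|\le K\mathcal E$.

**(H2)** $\quad |\sigma(x,z,p)-\sigma(y,w,q)|\le K|p-q|/|p|+\varpi\big(|p||x-y|+1/|p|\big)$.

**(H3)** For all $p,q\in\mathbb R^n$ and $t\in\mathbb R$,
$$
b(x,z,p+t\gamma(x))=b(x,z,p)+t,\quad |b(x,z,0)|\le K,\quad |b(x,z,p)-b(x,z,q)|\le K|p-q|.
$$
For $|p|\ge K$,
$$
|b(x,z,p)-b(y,w,p)|\le|p|\,\varpi\big(|p||x-y|+|z-w|+1/|p|\big).
$$

The identity in (H3) says that the boundary condition has been solved for the normal derivative. Every boundary condition admitted in [L18] can be put in this form (Section 6).

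**Theorem 1.** *Assume (H1)–(H3). For every $\beta\in(0,1)$, every solution satisfies*
$$|u(x)-u(y)|\le C|x-y|^\beta\quad\text{on }\overline\Omega,\qquad C=C(n,K,\varpi,|I|,\Omega,\beta).$$

For the gradient bound we assume one of the following two conditions. The exponent $N\ge0$ is arbitrary. Write $\mathsf d=|x-y|+|z-w|$ and $\mathsf v=|p|+|q|$. The inequalities for $b$ are imposed for all $p$.

**(R)** For some $\alpha\in(0,1)$, we have $\partial\Omega\in C^{1,\alpha}$, $\ \sigma\ge|p|^{-N}\mathrm{Id}$, and
$$
|\sigma(x,z,p)-\sigma(y,w,q)|\le \mathsf v^N(\mathsf d+|p-q|)^\alpha,\qquad |b(x,z,p)-b(y,w,p)|\le(2+|p|)^N\mathsf d^\alpha .
$$

**(L)** We have $\partial\Omega\in C^{2,1}$, and
$$
\begin{gathered}
|\sigma(x,z,p)-\sigma(y,w,q)|\le K|p-q|/|p|+\mathsf v^N\mathsf d,\qquad |b(x,z,p)-b(y,w,p)|\le(2+|p|)^N\mathsf d,\\
f(x,z,p)-f(y,w,q)\le \mathsf v^N(\mathsf d+|p-q|)\quad\text{for }z\ge w .
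\end{gathered}
$$

Condition (R) places no restriction on $a$. Condition (L) allows $A$ to be singular.

**Theorem 2.** *Assume (H1)–(H3) and either (R) or (L). Then every solution satisfies $|Du|\le C$ on $\overline\Omega$, where $C$ depends only on $n,K,\varpi,|I|,\Omega,N$ and, under (R), on $\alpha$.*

The proofs are local. If $u$ is a solution only in $\overline\Omega\cap U$ with $U$ open, both estimates hold on $\overline\Omega\cap U'$ for $U'\Subset U$, with constants depending also on $U$ and $U'$.

Case (L) contains Lieberman's theorem in the form (2). It replaces the second line of (2) by arbitrary polynomial bounds. It drops the third line, the smallness of $p\cdot\sigma_p$ and $\sigma_x/|p|$, and the assumed interior bound. Theorem 1 removes the restrictions of [BD] described above, for classical solutions of quasilinear equations satisfying (H2). Case (R) gives the following result for the model equation.

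**Corollary 3.** *Let $\partial\Omega\in C^{1,\alpha}$. Let $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ take values in $I$ and satisfy*
$$|\Delta u+D_iu\,D_ju\,D_{ij}u|\le K(1+|Du|^4).$$
*Suppose that one of the following holds on $\partial\Omega$, with $\psi,\mathbf b\in C^\alpha(\partial\Omega\times I)$:*

- $Du\cdot\gamma=\psi(x,u)\sqrt{1+|Du|^2}$, *where* $\sup|\psi|<1$;
- $\mathbf b(x,u)\cdot Du=\psi(x,u)$, *where* $\inf\mathbf b\cdot\gamma>0$.

*Then $|Du|$ is bounded in terms of these data.*

For the first boundary condition, [L18, §7.5] needs $\partial\Omega\in C^3$, the second line of (2), and a function $\psi\in C^1$ that is monotone in $u$.

Both parts of (H1) are sharp on the scale of powers.

**Theorem 4.** *Let $\eta\in(0,1)$. The local forms of Theorem 1 and of Theorem 2 under (R) are false if (H1) is replaced by either*

(a) $\ |p|^2\operatorname{tr}A+|p|^{-\eta}|a|\le K\mathcal E$, *or*

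(b) $\ |p|^{2-\eta}\operatorname{tr}A+|a|\le K\mathcal E$.

**Scope.** I do not improve [L18] for weights $\tilde\mu_*$ that decay more slowly than $1/|p|$. Theorem 4(b) shows that the present statements fail for the slower power weights. I also do not treat conditions imposed only on $\delta_2$, the mean curvature equation, or parabolic problems.

**Method and credit.** Lemma 6 below is a two-point form of the Bernstein–Serrin argument, in the spirit of Barles [B91]. Its test function comes from mollifying the boundary condition, an idea used in [D], [B99] and [L18]. The new feature is that the lemma requires only the *excess* of the oscillation over a constant $\mu$ to be small. This lets us apply it at a pair of points that maximizes a Hölder quotient, where the lower order term is a small error. As in [BD], we obtain a small exponent first and then all exponents. An exponent close to 1 then absorbs any polynomial loss. The last step under (R) uses the method of Ishii and Lions [IL], with tangential derivatives estimated first, as in [LT].

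We record two consequences of the hypotheses. First, (H1) gives $|\sigma p|^2\ge|p|^2/K$ and $|f|\le K|p|^2$. Second, for $x\in\partial\Omega$ and $\tau\ge0$,

$$
P=Du(x)\pm\tau\gamma(x),\quad |P|\ge K^2+2K\quad\Longrightarrow\quad\pm b(x,u(x),P)\ge0. \tag{3}
$$

Indeed, $\pm b(x,u,P)=\pm b(x,u,Du)+\tau$. If $|Du|\ge K$, the first term vanishes. Otherwise its modulus is at most $K+K^2\le|P|-K\le\tau$.

## 2. A two-point lemma

We write $P=(P',P_n)$ and $X=(x,z)$.

**Lemma 5.** *Let $g(X,P')$ be $K$-Lipschitz on $\mathbb R^{n+1}\times\mathbb R^{n-1}$ with $|g(X,0)|\le K$. Put $\mathcal B(X,P)=P_n-g(X,P')$. There are a constant $k=k(n,K)\ge1$ and a function $\rho(X,s,\xi)$, defined for $s>0$ and positively homogeneous of degree one in $\xi\in\mathbb R^n$, such that for $\xi\neq0$:*

(a) $\frac12e^s|\xi|\le\rho\le2ke^s|\xi|$ *and* $\rho_s\ge\frac12|\xi|$;

(b) $\mathcal B(X,\rho_\xi)=c\,\xi_n/|\xi|$ *for some* $c=c(X,s,\xi)\in[0,2k^2e^s]$;

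(c) *the $C^{1,1}$ norm of $\rho$ on $\{s\le s_0,\ \frac12\le|\xi|\le2\}$ is at most $C(n,K,s_0)$.*

*Proof.* Implied constants depend only on $n$ and $K$. The function $G(X,s,\eta)=e^{-s}g(X,e^s\eta)$ is bounded and Lipschitz on $\{s\ge0,\ |\eta|\le1\}$. Extend it with the same bounds to all $Y=(X,s,\eta)\in\mathbb R^{2n+1}$. With a standard mollifier $\varphi$, set
$$H(Y,t)=t\int G(Y+tZ)\varphi(Z)\,dZ .$$
Integration by parts gives
$$
H_Y=-\int G(Y+tZ)\,D\varphi\,dZ,\qquad H_t=\int G(Y+tZ)\big(\varphi-\operatorname{div}(Z\varphi)\big)\,dZ .
$$
Hence $DH$ is bounded and Lipschitz, and $|H|+|H_Y|+|H_t-G(Y)|=O(|t|)$.

Let $\langle\xi\rangle=(|\xi'|^2+k^2\xi_n^2)^{1/2}$ and $(\eta,t)=\xi/\langle\xi\rangle$, so that $|\eta|\le1$ and $|t|\le1/k$. Define
$$\rho=e^s\langle\xi\rangle\big(1+H(X,s,\eta,t)\big).$$
Property (c) is immediate. Both $\rho$ and $\rho_s$ equal $e^s\langle\xi\rangle(1+O(1/k))$, which gives (a) for large $k$. Next,
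$$
e^{-s}\rho_\xi=(1+H-\eta\cdot H_\eta-tH_t)\,(\eta,k^2t)+(H_\eta,H_t).
$$
Thus $e^{-s}\rho_{\xi'}=\eta+O(|t|)$ and $e^{-s}\rho_{\xi_n}=G(X,s,\eta)+(k^2+O(k))t$. Since $g$ is $K$-Lipschitz, $e^{-s}\mathcal B(X,\rho_\xi)=(k^2+O(k))t$. This gives (b) for large $k$. ∎

**Lemma 6.** *There is $C_0=C_0(n,K)\ge1$ such that for every $\Lambda\ge1$ there are $\delta\in(0,1)$ and $T\ge1$, depending only on $n,K,\Lambda$, with the following property.*

*Let $\mu,\varepsilon\ge0$. Let $F$ be $C^1$ on $\{|x'|\le1\}$, with $F(0)\le0$ and $|DF|\le\varepsilon$. Put*
$$\mathcal D=\{x\in\overline B_1:x_n\ge F(x')\},\qquad \Gamma=\{x\in\mathcal D:x_n=F(x')\},$$
*and let $\gamma$ be the upward unit normal on $\Gamma$, which may be empty. Suppose that $u\in C^1(\mathcal D)\cap C^2(\mathcal D\setminus\Gamma)$ satisfies (P1)–(P3).*

**(P1)** *For $x,y\in\mathcal D$ we have $u(x)-u(y)\le\mu+\min\{\delta,\Lambda|x-y|\}$. If $|x-y|\le\varepsilon$, then $u(x)-u(y)\le\mu$.*

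**(P2)** *Let $x,y\in\mathcal D\setminus\Gamma$ with $u(x)\ge u(y)$, and suppose that $p=Du(x)$ and $q=Du(y)$ have lengths in $[\frac14,T]$. Then there are $n\times n$ matrices $\sigma_1,\sigma_2$ such that, with $f_1=\operatorname{tr}(\sigma_1\sigma_1^TD^2u(x))$ and $f_2=\operatorname{tr}(\sigma_2\sigma_2^TD^2u(y))$,*
$$
|\sigma_1|,|\sigma_2|,|f_1|\le K,\qquad|\sigma_1^Tp|\ge|p|/K,\qquad \max\{|\sigma_1-\sigma_2|,\ f_2-f_1\}\le K(|x-y|+|p-q|+\varepsilon).
$$

**(P3)** *There is a function $g$ as in Lemma 5, independent of $z$ if $\mu>0$, such that $\pm\mathcal B(x,u(x),P)\ge-K\varepsilon$ whenever $x\in\Gamma$, $\tau\ge0$, $P=Du(x)\pm\tau\gamma(x)$ and $\frac14\le|P|\le T$.*

*Then $u(0)-u(y)\le\mu+C_0|y|$ for all $y\in\mathcal D$.*

*Proof.* After adding a constant to $u$ and translating $g$, we may assume $\max u=0$. Then $u+\mu\ge-\delta$ by (P1). We will choose first $M\ge1$ large and then $\delta\le\frac14$ small. Constants $C_1$ depend only on $n,K,\Lambda$. Constants $C_2$ may also depend on $M$. Neither depends on $\delta$.

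Let $\chi(t)=-\tanh(M(t-F(0)))$ and
$$
s(x,y,z)=3+4|x|^2\log(2\Lambda)+\chi(x_n)+\chi(y_n)-\frac{z^2}{2\delta}.
$$
For $x,y\in\mathcal D$ and $-\delta\le z\le0$ we have $\frac12<s\le C_1$ and $|s_z|\le1$. On the compact set $\{(x,y)\in\mathcal D^2:u(x)\ge-\delta\}$ consider
$$
W(x,y)=u(x)-u(y)-\mu-\rho\big(x,u(x),s(x,y,u(x)),x-y\big).
$$

Take $C_0=2ke^5$ and suppose that the conclusion fails for some $y$. Then $u(0)>-\delta$ and $W(0,y)>0$. So $W$ has a positive maximum, at a point that we now call $(x,y)$. Put $\xi=x-y$, $r=|\xi|$ and $X=(x,u(x))$.

At this point $u(x)>u(y)+\mu\ge-\delta$ and $\rho<\min\{\delta,\Lambda r\}$. By (P1) and Lemma 5(a),
$$\varepsilon<r<2\delta,\qquad|x|<\tfrac12,\qquad|y|<1 .$$
Hence the only constraints that can be active are $x\in\Gamma$ and $y\in\Gamma$.

*First derivatives.* Put $P_0=\rho_\xi$ and $\kappa=\rho_z+\rho_ss_z$. By homogeneity and Lemma 5,
$$\tfrac12\le|P_0|\le C_1,\qquad|\rho_X|+|\rho_s|+|\kappa|\le C_1r .$$
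Set $T=C_1+1$. For small $\delta$ we have $|\kappa|\le\frac12$. The first order conditions give $\tau,\tau'\ge0$ such that
$$
\begin{aligned}
P&:=Du(x)+\tau\gamma(x)=(1-\kappa)^{-1}\big(P_0+\rho_x+8\log(2\Lambda)\rho_s\,x+\rho_s\chi'(x_n)e_n\big),\\
Q&:=Du(y)-\tau'\gamma(y)=P_0-\rho_s\chi'(y_n)e_n ,
\end{aligned}
$$
where the normal terms are absent at points not on $\Gamma$. Thus $|P-P_0|+|Q-P_0|\le C_2r$. For small $\delta$, both $|P|$ and $|Q|$ lie in $[\frac14,T]$.

*The maximum is not on $\Gamma$.* Require $2\delta M\le1$. On $\Gamma$ the last coordinate differs from $F(0)$ by at most $\varepsilon\le1/M$, so $\chi'\le-M/3$ there.

If $x\in\Gamma$, then $\xi_n\le F(x')-F(y')\le\varepsilon r$. Lemma 5(b) gives $\mathcal B(X,P_0)\le C_1\varepsilon\le C_1r$. With (P3),
$$-Kr\le\mathcal B(X,P)\le C_1r-Mr/12 .$$

If $y\in\Gamma$, then likewise $\mathcal B(X,P_0)\ge-C_1r$. Replacing $X$ by $(y,u(y))$ changes $\mathcal B$ by at most $C_1r$, because either $g$ is independent of $z$, or $\mu=0$ and $|u(x)-u(y)|\le\Lambda r$. Hence
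$$Kr\ge\mathcal B(y,u(y),Q)\ge Mr/6-C_1r .$$

Fix $M$ so large that both cases are impossible. Then $x,y\notin\Gamma$, and (P2) applies with $p=P$ and $q=Q$.

*Second derivatives.* By homogeneity and Lemma 5(c), for small increments the remainder in the first order Taylor expansion of $\rho$ is at most
$$C_1\big(r|\Delta X|^2+r|\Delta s|^2+|\Delta\xi|^2/r\big).$$
Use this bound in the inequality $W(x+hv,y+hw)\le W(x,y)$, where $|v|,|w|\le K$. The terms of order $h$ vanish. The terms of order $h^2$ give
$$
(1-\kappa)D^2u(x)v\cdot v-D^2u(y)w\cdot w+\frac{\rho_s}{\delta}(p\cdot v)^2\le C_2\Big(r+\frac{|v-w|^2}{r}\Big).
$$
Take $v=\sigma_1e_j$ and $w=\sigma_2e_j$, and sum over $j$. Since $\varepsilon<r$ and $|p-q|\le C_2r$, condition (P2) yields
$$
\frac{r}{32K^2\delta}\le\frac{\rho_s}\delta|\sigma_1^Tp|^2\le f_2-f_1+\kappa f_1+C_2r\le C_2r .
$$
This is false for small $\delta$. ∎

## 3. Proof of Theorem 1

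In this section constants depend on $n,K,\varpi,|I|,\Omega$ and on the parameters indicated.

**Proposition 7.** *Let $x_*\in\overline\Omega$, $R_*\le1$ and $B=B_{R_*}(x_*)$. The estimate*
$$|u(x)-u(y)|\le C_\beta\,(|x-y|/R_*)^\beta\quad\text{on }B_{R_*/2}(x_*)\cap\overline\Omega$$
*holds in each of the following cases:*

(i) *$\overline B\subset\Omega$ and $\beta=\beta_0$, a sufficiently small positive constant;*

(ii) *$\beta\in(0,1)$ is arbitrary and $\operatorname{osc}_{B\cap\Omega}u\le\omega_\beta$, a sufficiently small positive constant.*

*Proof.* Take $C_0$ from Lemma 6 with $4K$ in place of $K$. Put $\Lambda=16C_0$ and take the corresponding $\delta$ and $T$. Choose $J\ge2$ such that
$$4C_0(8J)^{\max\{\beta,1/2\}}\log(8J)\le\delta J,$$
and put $\varepsilon=1/(4J)$. The same $J$ works for all $\beta\le\frac12$.

Let $d(x)=R_*-|x-x_*|$ and
$$
\mathcal H=\sup_{x\ne y\in\overline B\cap\overline\Omega}\ \min\{d(x),d(y)\}^\beta\,\frac{u(x)-u(y)}{|x-y|^\beta}.
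$$
We suppose that $\mathcal H$ is large and derive a contradiction. Since $u$ is Lipschitz, the supremum is attained at a pair $x_0\ne y_0$. Put
$$r=|x_0-y_0|,\qquad h=u(x_0)-u(y_0),\qquad d_0=\min\{d(x_0),d(y_0)\}.$$
Then $d_0/r\ge(\mathcal H/|I|)^{1/\beta}$ is large. So $r$ is small, and $h/r\ge h(d_0/r)^\beta=\mathcal H$. Set
$$R=Jr\le d_0/2,\qquad S=\frac{\beta h}{4C_0r},\qquad\mu_0=2^{-\beta}h .$$

On $\overline B_R(x_0)\cap\overline\Omega$ we have $d\ge d_0/2$. Maximality therefore gives $u(x)-u(y)\le\phi(|x-y|)$ there, where $\phi(t)=h(2t/r)^\beta$. This concave function satisfies
$$
\phi(r/4)=\mu_0,\qquad\phi(t)\le\mu_0+\phi'(r/4)\,t\le\mu_0+\Lambda St,
$$
$$
\phi(2R)-\mu_0=\mu_0\big((8J)^\beta-1\big)\le\beta h(8J)^\beta\log(8J)\le\delta SR .
$$
Hence the function
$$\tilde u(x)=\frac{u(x_0+Rx)-u(x_0)}{SR} \tag{4}$$
satisfies (P1) with $\mu=\mu_0/(SR)$.

For (P2), let $\sigma_1,\sigma_2$ be the values of $\sigma$ along $u$ at the two points. If $S\ge4K$, then (H1) and (H2) give, in the rescaled variables,
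$$
|f_1|,|f_2|\le KT^2SR,\qquad|\sigma_1-\sigma_2|\le4K|p-q|+\varpi(2TSR+4/S).
$$

If $\overline B_R(x_0)$ misses $\partial\Omega$, as it does in case (i), take $F=-2$ and $g=0$. Otherwise choose $\bar x\in\partial\Omega\cap\overline B_R(x_0)$ and rotate so that $\gamma(\bar x)=e_n$. For small $R$, the rescaled boundary is a graph with $|DF|\le\varepsilon$. Put $\mathcal B(P)=S^{-1}b(\bar x,u(\bar x),SP)$. By (H3) this has the form required in Lemma 5, with $g$ independent of $X$. For large $S$, (3) and (H3) show that the vectors $P$ in (P3) satisfy
$$\pm\mathcal B(P)\ge-T\varpi(2TSR+\omega_\beta+4/S).$$

Thus (P2) and (P3) hold once $SR$, $R$, $1/S$ and, in case (ii), $\omega_\beta$ lie below a threshold determined by $J$. Now $SR\le\beta hJ$. In case (i) we make this small by choosing $\beta_0\le\frac12$ small, since $h\le|I|$. In case (ii) we choose $\omega_\beta$ small, since $h\le\omega_\beta$. After these choices, $R$ and $1/S$ are small when $\mathcal H$ is large.

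Lemma 6, applied with $y=(y_0-x_0)/R$, now gives
$$h\le\mu_0+C_0Sr=(2^{-\beta}+\beta/4)h .$$
This contradicts $2^{-\beta}\le1-\beta/2$. ∎

**Lemma 8.** *For every $\omega>0$ there is $r_\omega>0$ such that $\operatorname{osc}_{B_{r_\omega}(x)\cap\Omega}u\le\omega$ for all $x\in\overline\Omega$.*

*Proof.* By Proposition 7(i), it suffices to treat balls centred on $\partial\Omega$. Let $0\in\partial\Omega$, $\gamma(0)=e_n$ and $y=Re_n$. There is $\theta=\theta(K)\in(0,\frac12)$ such that, for all small $R$, we have $\overline B_{R/2}(y)\subset\Omega$ and
$$
\Big|\frac{y-x}{|y-x|}-\gamma(x)\Big|\le\frac1{2K}\qquad\text{for }x\in\partial\Omega\cap\overline B_{(1+\theta)R}(y). \tag{5}
$$
Indeed, for small $R$ such points satisfy $|x_n|\le\theta R$ and $|\gamma(x)-e_n|\le\theta$, and hence $|x'|\le2\sqrt\theta R$.

By Proposition 7(i), there is $\kappa=\kappa(\omega)\in(0,\frac14)$ with $\operatorname{osc}_{B_{\kappa R}(y)}u\le\omega/3$. Let $m_-$ and $m_+$ be the infimum and supremum of $u$ on $B_{3R}\cap\Omega$, and suppose $m_+-m_-\ge\omega$. Then on $B_{\kappa R}(y)$ either $u\ge m_-+\omega/3$ or $u\le m_+-\omega/3$. The two cases are symmetric, and we treat the first.

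On the annulus $\kappa R\le|x-y|\le(1+\theta)R$ let
$$w=m_-+c\big((|x-y|/R)^{-2K}-(1+\theta)^{-2K}\big).$$
Choose $c=c(\omega)>0$ so small that $w\le m_-+\omega/3$ and $K|Dw|<1/(2R)$. For small $R$ we also have $|Dw|\ge K^2+2K$.

Suppose that $u-w$ has a negative minimum on the part of the annulus lying in $\overline\Omega$. The minimum point is on neither bounding sphere. If it is in $\Omega$, then $Du=Dw$ there and
$$
\operatorname{tr}(\sigma^2D^2u)\ge\operatorname{tr}(\sigma^2D^2w)\ge\frac{|Dw|}{|x-y|}\Big(\frac{2K+2}K-1\Big)\ge\frac{|Dw|}{2R}>K|Du|^2 ,
$$
contrary to (H1). If it is on $\partial\Omega$, then $Dw=Du-\tau\gamma$ with $\tau\ge0$, so $b(x,u,Dw)\le0$ by (3). But (5) and (H3) give $b(x,u,Dw)\ge|Dw|/2-K>0$.

Hence $u\ge w$, and so $u\ge m_-+c'$ on $B_{\theta R/2}\cap\Omega$, with $c'=c'(\omega)>0$. Thus, while the oscillation is at least $\omega$, shrinking the radius by the factor $\theta/6$ reduces it by at least $c'$. This can happen at most $|I|/c'$ times. ∎

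Theorem 1 follows from Lemma 8 with $\omega=\omega_\beta$ and Proposition 7(ii). ∎

## 4. Proof of Theorem 2

### 4.1. Flattening and choice of a point

Near a boundary point write $\Omega=\{x_n>F(x')\}$, with $F(0)=0$ and $DF(0)=0$. Under (L), put $\Psi(x)=(x',x_n+F(x'))$. Under (R), put
$$\Psi(x)=\Big(x',\ x_n+\int F(x'+x_nZ)\varphi(Z)\,dZ\Big),$$
where $\varphi$ is a mollifier on $\mathbb R^{n-1}$. This is a $C^{1,\alpha}$ diffeomorphism near $0$. It is smooth for $x_n>0$, with $|D^2\Psi|\le Cx_n^{\alpha-1}$. Near an interior point, let $\Psi$ be a translation defined on a small ball centred at $e_n$.

Put $\mathsf M=(D\Psi)^{-1}$, $p^*=\mathsf M^Tp$, and
$$
\hat\sigma=\mathsf M\,\sigma(\Psi,z,p^*),\qquad\hat f=f(\Psi,z,p^*)-\sum_kp_k^*\operatorname{tr}(\hat\sigma\hat\sigma^TD^2\Psi^k),\qquad\hat b=\frac{b(\Psi,z,p^*)}{|\mathsf M^Te_n|}.
$$
We write $u$ again for $u\circ\Psi$. Where its gradient is large, it satisfies
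$$\operatorname{tr}(\hat\sigma\hat\sigma^TD^2u)+\hat f=0\ \text{ for }x_n>0,\qquad\hat b=0\ \text{ for }x_n=0 .$$
Since $\mathsf M^Te_n$ is a positive multiple of $\gamma$, we have $\hat b=p_n-\hat g(x',z,p')$.

After enlarging $K$ and $N$, the formulas above give the following.

- In both cases, $|\hat\sigma|\le K$, $|\hat\sigma^Tp|\ge|p|/K$, $|\hat g(x',z,0)|\le K$, and $\hat g$ is $K$-Lipschitz in $p'$. Property (3) holds for $\hat b$, and the conclusion of Theorem 1 holds in the new coordinates.
- Under (L), $|\hat f|\le K|p|^2$, and the three inequalities of (L) hold for $\hat\sigma,\hat b,\hat f$.
- Under (R), we replace $\alpha$ by $\alpha^2$. Then $|\hat f|\le K|p|^2x_n^{\alpha-1}$, $\hat\sigma\hat\sigma^T\ge|p|^{-N}\mathrm{Id}$, and the two Hölder inequalities of (R) hold for $\hat\sigma,\hat b$.

Each chart has the form $\overline B_{R_*}(x_*)\cap\{x_n\ge0\}$. Put $d(x)=R_*-|x-x_*|$. By a finite covering, it suffices to bound $\max d|Du|$ in each chart.

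Choose $x_0$ with $(x_0)_n>0$ and $d(x_0)|Du(x_0)|\ge\frac12\max d|Du|$. Put
$$L=|Du(x_0)|,\qquad V_t=\overline B_t(x_0)\cap\{x_n\ge0\}.$$
We may assume $d(x_0)L\ge2$. Then
$$|Du|\le4L\quad\text{on the convex set }V_{1/L}. \tag{6}$$
We suppose that $L$ is large and derive a contradiction. Constants $C$ are independent of $L$.

### 4.2. Case (L)

Take $C_0$ from Lemma 6 with $4K$ in place of $K$. Put
$$\Lambda=8C_0,\qquad S=L/(2C_0),\qquad R=L^{-N-3},\qquad\mu=\varepsilon=0,\qquad F\equiv-(x_0)_n/R,$$
and define $\tilde u$ by (4).

By (6), $\tilde u$ is $\Lambda$-Lipschitz. Theorem 1 with $(N+3)(1-\beta)=\frac12$ gives
$$\operatorname{osc}\tilde u\le CR^{\beta-1}/S\le CL^{-1/2}\le\delta.$$
This proves (P1).

For (P2), use the values of $\hat\sigma$ along $u$. In the rescaled variables, $\mathsf v\le CL$ and $\mathsf d\le CLR|x-y|$. Hence
$$
|\sigma_1-\sigma_2|\le4K|p-q|+CL^{N+1}R|x-y|,\qquad|f_1|\le CLR,\qquad f_2-f_1\le CL^NR\,(|x-y|+|p-q|).
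$$
So (P2) holds for large $L$.

If $\Gamma$ is empty, take $g=0$. Otherwise put
$$g(x,z,P')=S^{-1}\hat g\big(x_0'+Rx',\,u(x_0)+SRz,\,SP'\big)$$
on the convex product set where $|x'|\le1$, $u(x_0)+SRz\in I$ and $|P'|\le T$. This function is $K$-Lipschitz in $P'$ and $CL^NR$-Lipschitz in $(x,z)$. Extend it by composing with the nearest point projection onto that set. Then (P3) follows from (3).

Since $0$ is an interior point of $\mathcal D$, Lemma 6 gives $|D\tilde u(0)|\le C_0$. But $|D\tilde u(0)|=L/S=2C_0$, a contradiction.

### 4.3. Case (R)

Let $\mathbf A(x)$ be $\hat\sigma\hat\sigma^T$ divided by its $(n,n)$ entry, evaluated along $u$. By (6) and §4.1, there is $m=m(N)\ge1$ such that the following hold for large $L$ at points of $V_{1/L}$ where $|Du|\ge K$. At interior points,
$$
\begin{gathered}
L^{-m}\mathrm{Id}\le\mathbf A\le L^m\mathrm{Id},\qquad\mathbf A^{nn}=1,\qquad|\operatorname{tr}(\mathbf AD^2u)|\le L^mx_n^{\alpha-1},\\
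|\mathbf A(x)-\mathbf A(y)|\le L^m\big(|x-y|+|Du(x)-Du(y)|\big)^\alpha .
\end{gathered}\tag{7}
$$
At boundary points, with $D'$ the tangential gradient,
$$|D_nu(x)-D_nu(y)|\le L^m\big(|x-y|^\alpha+|D'u(x)-D'u(y)|\big). \tag{8}$$

Put
$$\alpha_1=\alpha/2,\qquad\alpha_2=\alpha^2/4,\qquad r_0=L^{-(3m+4)/\alpha_2}.$$
Theorem 1, with $\beta=\beta(m,\alpha)$ close enough to 1, gives
$$|u(x)-u(y)|\le CL^{1/4}r_0\quad\text{when }|x-y|=r_0. \tag{9}$$

Let $\pi_E$ denote orthogonal projection onto a subspace $E$. We prove
$$|\pi_EDu|\le\ell\quad\text{on }V_{R/4} \tag{10}$$
for two choices of parameters, in this order:

- **Step A:** $E=\mathbb R^{n-1}\times\{0\}$, $\ \ell=L^{1/2}$, $\ R=1/L$.
- **Step B:** $E=\mathbb R^n$, $\ \ell=L^{3/4}$, $\ R=1/(4L)$.

Step B contradicts $|Du(x_0)|=L$ and so finishes the proof.

*The test function.* Choose a smooth function $\zeta$ with $\ell\le\zeta\le5L$, equal to $\ell$ on $B_{R/4}(x_0)$ and to $5L$ outside $B_{R/2}(x_0)$, such that $|D\zeta|+|D^2\zeta|\le CL^3$. Fix a function $\chi$, smooth on $(0,\infty)$, with $\chi(t)=-t-t^{1+\alpha_1}$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

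With $r=|x-y|$ and $\nu=(x-y)/r$, put $\Theta(t,r)=r^{1+\alpha_1}\chi(t/r)$ and
$$\Phi(x,y)=\zeta(x)r-r^{1+\alpha_2}+\Theta(x_n,r)+\Theta(y_n,r),\qquad\Phi(x,x)=0 .$$
We have $|\Theta|\le Cr^{1+\alpha_1}$, $|D\Theta|\le Cr^{\alpha_1}$ and $\Theta_t(0,r)=-r^{\alpha_1}$. So for $0<r\le r_0$ and large $L$,
$$
\begin{gathered}
|\Phi-\zeta r|\le Cr^{1+\alpha_2}\le r,\qquad|\Phi_x-\zeta\nu|\le1,\qquad|\Phi_y+\zeta\nu|\le1,\\
\Phi_x+\Phi_y=rD\zeta+\big(\Theta_t(x_n,r)+\Theta_t(y_n,r)\big)e_n .
\end{gathered}\tag{11}
$$

It suffices to show that $u(x)-u(y)\le\Phi(x,y)$ for all $x,y\in V_R$ with $x-y\in E$ and $r\le r_0$. Letting $y\to x$ then gives (10).

Suppose instead that $u(x)-u(y)-\Phi$ has a positive maximum on this set, at $(x,y)$. Then $r>0$. By (9) we have $r<r_0$, and by (6) we have $x\in B_{R/2}(x_0)$. Hence $y\in B_R(x_0)$.

*Boundary points in Step A.* Here $x_n=y_n$. Suppose that both vanish. Then $D'u(x)=\Phi_{x'}$ and $D'u(y)=-\Phi_{y'}$. By (11), these vectors have length at least $\ell-1$ and differ by at most $CL^3r$. Moving both points in the direction $e_n$ gives
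$$D_nu(x)-D_nu(y)\le CL^3r-2r^{\alpha_1}.$$
With (8) this yields $2r^{\alpha_1}\le CL^{m+3}r^\alpha$, which is false for $r\le r_0$ and large $L$.

*Boundary points in Step B.* Step A and the boundary condition give $|Du|\le CL^{1/2}$ on $V_R\cap\{x_n=0\}$. If $x_n=0$, then $\nu_n\le0$ and $Du(x)=\Phi_x-\tau e_n$ with $\tau\ge0$. Thus
$$|Du(x)|\ge|\zeta\nu-\tau e_n|-1\ge L^{3/4}-1,$$
a contradiction. If $y_n=0$, then $\nu_n\ge0$ and $Du(y)=-\Phi_y+\tau e_n$, which gives the same contradiction.

*Interior points.* In both steps we now have $x_n,y_n>0$. We may vary $(x,y)$ in every direction $(v,w)$ with $v-w\in E$. Hence
$$\pi_EDu(x)=\pi_E\Phi_x,\qquad\pi_EDu(y)=-\pi_E\Phi_y,\qquad Du(x)-Du(y)=\Phi_x+\Phi_y .$$
So both gradients have length at least $\ell-1$, and they differ by at most $Cr^{\alpha_1}$. By (7),
$$|\mathbf A(x)-\mathbf A(y)|\le CL^mr^{2\alpha_2}. \tag{12}$$

Put $\lambda=L^{-m}$. Let $c_x=\mathbf A(x)e_n$ in Step A, and $c_x=0$ in Step B. The matrix $\mathbf A(x)-c_x\otimes c_x$ vanishes on $E^\perp$ and is at least $\lambda$ on $E$. In Step A this follows from $\mathbf A^{nn}=1$ and the identity
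$$\mathbf A\xi\cdot\xi-(c_x\cdot\xi)^2=\min_t\ \mathbf A(\xi+te_n)\cdot(\xi+te_n).$$
Therefore $S_x=(\mathbf A(x)-c_x\otimes c_x-\lambda\nu\otimes\nu)^{1/2}$ exists and has range in $E$. Define $c_y$ and $S_y$ in the same way.

Consider the $n+2$ admissible directions
$$
(v,w)=(c_x,c_y),\qquad(S_xe_j,S_ye_j)\quad(1\le j\le n),\qquad(\sqrt\lambda\,\nu,-\sqrt\lambda\,\nu).
$$
They satisfy $\sum v\otimes v=\mathbf A(x)$ and $\sum w\otimes w=\mathbf A(y)$. Recall that $|B_1^{1/2}-B_2^{1/2}|^2\le C_n|B_1-B_2|$ for nonnegative symmetric matrices. With (12), this gives $|v-w|^2\le CL^{2m}r^{2\alpha_2}$ for every pair except the last.

Summing the second order conditions and using (7), we obtain
$$-L^m\big(x_n^{\alpha-1}+y_n^{\alpha-1}\big)\le\sum D^2\Phi\,(v,w)\cdot(v,w). \tag{13}$$
We estimate the contribution of each term of $\Phi$ to the right side.

- The term $\zeta r$ contributes at most $CL^{m+3}+CL^{2m+1}r^{2\alpha_2-1}$. Here we use that the second derivative of $r$ vanishes along the last pair, for which $v-w$ is parallel to $\nu$.
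- The term $-r^{1+\alpha_2}$ is concave. The last pair alone shows that it contributes at most $-4\alpha_2\lambda r^{\alpha_2-1}$.
- If $x_n\ge r$, the Hessian of $\Theta(x_n,|x-y|)$ is $O(r^{\alpha_1-1})$. If $x_n<r$, this function equals $-x_nr^{\alpha_1}-x_n^{1+\alpha_1}$, and the first summand has Hessian $O(r^{\alpha_1-1})$. Since $\sum v_n^2=1$, the contribution is at most
$$CL^mr^{\alpha_1-1}-\alpha_1x_n^{\alpha_1-1}\mathbf 1_{\{x_n<r\}}.$$
The same bound holds with $y_n$ in place of $x_n$.

If $x_n<r\le r_0$, then $L^mx_n^{\alpha-1}\le\alpha_1x_n^{\alpha_1-1}$. If $x_n\ge r$, then $L^mx_n^{\alpha-1}\le L^mr^{\alpha-1}$. The same holds for $y_n$. Since $2\alpha_2\le\alpha_1$, inequality (13) gives
$$4\alpha_2L^{-m}r^{\alpha_2-1}\le CL^{2m+3}r^{2\alpha_2-1}.$$
Thus $1\le CL^{3m+3}r_0^{\alpha_2}=C/L$, which is false for large $L$. This proves (10) and Theorem 2. ∎

## 5. Proof of Theorem 4

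**(a)** This is a version of the classical one-dimensional obstruction. Let $s=1/(1+\eta)$, and let $\chi\ge0$ be a smooth cutoff supported in $(-\frac14,\frac14)$ and equal to 1 near 0. On the unit ball put
$$u_\epsilon(x)=\phi(|x|-\tfrac12),\qquad\phi(0)=0,\qquad\phi'(t)=\chi(t)(t^2+\epsilon^2)^{-s/2}.$$
These functions are uniformly bounded and satisfy the homogeneous Neumann condition. Since $|\phi''|\le C(1+|\phi'|^{2+\eta})$,
$$|\Delta u_\epsilon+D_iu_\epsilon D_ju_\epsilon D_{ij}u_\epsilon|\le C(1+|Du_\epsilon|^{4+\eta}).$$
For $\beta>1-s$, their $C^\beta$ seminorms are unbounded as $\epsilon\to0$.

**(b)** We work in the half-plane $\{(x,y):y\ge0\}$ with
$$A(p)=\mathrm{Id}-(1-|p|^{-\eta})\frac{p\otimes p}{|p|^2}.$$
Then $\mathcal E=|p|^{2-\eta}$, and $\sigma$ satisfies (H2) and (R).

Choose an integer $k$ such that $\iota:=1/(2k)\le\eta/3$. Put $W=\epsilon+y+z^{2k}$ and
$$
X(y,z)=(\epsilon+y)z+\frac{z^{2k+1}}{2k+1}+Y,\qquad Y=\frac{2k}{\eta(1-\eta)}(1+z^2)^{2-\eta/2}z^{2k-1}W^\eta .
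$$
We take $\epsilon,y,|z|\le z_0$, where $z_0$ is small. Since $|z|\le W^\iota$, we have $|\partial_y^i\partial_z^jY|\le CW^{1+\eta-i-(j+1)\iota}$ for $i+j\le2$. Write $w=X_z$ and $s=X_y$. Then, uniformly in $\epsilon$,
$$
\begin{gathered}
w=W(1+O(W^\iota)),\qquad s=z+O(W^\iota),\qquad X_{yz}=O(1),\qquad X_{zz}=2kz^{2k-1}+O(W),\\
X_{yy}=-2k(1+z^2)^{2-\eta/2}z^{2k-1}W^{\eta-2}.
\end{gathered}\tag{14}
$$

For small $z_0$ we have $W/2\le w\le2W$. Since $X(y,0)=0$, the relation $x=X(y,u)$ defines a smooth function $u=u_\epsilon$, with $|u|\le z_0$, on a half-disc about the origin that is independent of $\epsilon$. Its gradient is $(1,-s)/w$.

Differentiating $x=X(y,u)$ twice along a vector $V$ gives
$$-w\,D^2u\,V\cdot V=X_{yy}V_2^2+2X_{yz}V_2\,(Du\cdot V)+X_{zz}(Du\cdot V)^2 .$$
Apply this to the two unit eigenvectors of $A$. With $\lambda=|Du|^{-\eta}=w^\eta(1+s^2)^{-\eta/2}$, we get
$$
-w(1+s^2)\operatorname{tr}(AD^2u)=(1+\lambda s^2)X_{yy}+(1+s^2)^{2-\eta/2}w^{\eta-2}X_{zz}-\frac{2\lambda s(1+s^2)}wX_{yz}.
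$$
By (14), the first two terms on the right are $O(W^{\eta-1-\iota})$ and cancel up to $O(W^{\eta-1})$. The last term is $O(W^{\eta-1})$. Hence
$$|\operatorname{tr}(AD^2u)|\le CW^{\eta-2}\le C\mathcal E .$$

On $y=0$ we have $u_y+\psi_\epsilon(u)u_x=0$, where $\psi_\epsilon=X_y(0,\cdot)$ is bounded in $C^1$ uniformly in $\epsilon$. So (H3) and (R) hold uniformly.

However, $u_x(0,0)=1/\epsilon$. Also $0<X(0,z)\le2(\epsilon z+z^{2k+1})$ for $z>0$, so the $C^\beta$ seminorms near the origin are unbounded for $\beta>1/(2k+1)$. ∎

## 6. Verification of the hypotheses

**Proof of Corollary 3.** For $A=\mathrm{Id}+p\otimes p$,
$$\sigma=(n+|p|^2)^{-1/2}\Big(\mathrm{Id}+\big(\sqrt{1+|p|^2}-1\big)\frac{p\otimes p}{|p|^2}\Big).$$
Thus $|\sigma_p|\le C/|p|$ and $\sigma\ge(n+|p|^2)^{-1/2}\mathrm{Id}$. Define $a(x,z,p)$ by truncating $-(\Delta u+D_iuD_juD_{ij}u)(x)$ at the levels $\pm K(1+|p|^4)$. With $p'=p-(p\cdot\gamma)\gamma$, the two boundary conditions correspond to
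$$b=p\cdot\gamma-\frac{\psi}{\sqrt{1-\psi^2}}\sqrt{1+|p'|^2},\qquad b=\frac{\mathbf b\cdot p-\psi}{\mathbf b\cdot\gamma}.$$
Conditions (H1)–(H3) and (R) hold, so Theorem 2 applies. ∎

**Lieberman's equations.** His conditions on $A$ imply inequalities of the form
$$\operatorname{tr}\big((\partial A+cA)Z\big)\le\epsilon\,(\operatorname{tr}A)^{1/2}|A^{1/2}Z|\quad\text{for all symmetric }Z.$$
Here $\partial$ is a first order derivative, $c$ is a scalar multiplier, and $A$ is positive definite. In an eigenbasis of $A$, with eigenvalues $\lambda_i$,
$$(\partial A+cA)_{ij}=(\sqrt{\lambda_i}+\sqrt{\lambda_j})\big(\partial A^{1/2}+\tfrac c2A^{1/2}\big)_{ij}.$$
Taking $Z=\pm(e_i\otimes e_j+e_j\otimes e_i)$ gives $|\partial A^{1/2}+\frac c2A^{1/2}|\le n\epsilon|A^{1/2}|$. Since $\sigma=A^{1/2}/|A^{1/2}|$, it follows that $|\partial\sigma|\le n\epsilon$. This gives the first line of (2).

Taking $Z=\pm\mathrm{Id}$ gives $|\partial\operatorname{tr}A+c\operatorname{tr}A|\le\epsilon\operatorname{tr}A$. With (H1), this turns his conditions on $a$ into the second line of (2). Integrating these derivative bounds along paths yields (H2) and the conditions on $\sigma$ and $f$ in (L).

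**Lieberman's boundary conditions.** Put $v=(1+|p|^2)^{1/2}$. The standing assumptions in [L18, Theorem 3.1] require, for large $v$, that $b$ change sign along each line in the direction $\gamma$, and they give on $\{b=0\}$
$$b_p\cdot\gamma>0,\qquad|p\cdot\gamma|\le C(1+|p'|),\qquad|b_p|+|b_z|/v+|b_x|/v^2\le C\,b_p\cdot\gamma .$$
For large $|p'|$, the equation $b=0$ is therefore equivalent to $p\cdot\gamma=g(x,z,p)$, where $g$ depends on $p$ only through $p'$. The implicit function theorem gives $|g|/v+|g_p|+|g_z|/v+|g_x|/v^2\le C$.

Multiply $g$ by a cutoff in $|p'|$ that vanishes where $g$ is undefined and equals 1 for large $|p'|$. Then $p\cdot\gamma-g$ satisfies (H3) and the boundary inequality in (L). It also vanishes along $u$ wherever $|Du|$ is large. The third line of (2) is never used.
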